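\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{{\rm S}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Sol}{{\mathcal S}}
\newcommand{\mean}{{\mathfrak m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}

\begin{document}

\title{The spatial asymptotic expansions preserved by the Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
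\maketitle

\begin{abstract}
We consider the incompressible Euler equation on $\R^d$ in spaces of vector fields that expand at infinity
in terms $a(\theta)r^{-\lambda}(\log r)^j$, with $(\lambda,j)$ in a given finite set. We find a necessary and
sufficient condition on this set for well-posedness. It allows any sublinear power growth.
Well-posedness holds for Sobolev regularity $m>1+d/p$, the Beale--Kato--Majda criterion applies, and for $d=2$
the solutions are global, as McOwen and Topalov expected in the case of bounded flows.
For bounded data with an expansion in integer powers of $1/r$, we show that the highest power of $\log r$
that can develop at order $r^{-k}$ is exactly $\max\{0,k-d\}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
The velocity $u(t,x)$ and the pressure ${\rm p}(t,x)$ of an ideal fluid that fills $\R^d$, $d\ge 2$, obey
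the Euler equation
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla{\rm p},\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Write $r=|x|$ and $\theta=x/|x|\in\s:=\s^{d-1}$. McOwen and Topalov \cite[Theorem 1.1]{MT2} proved that, for
$m>3+\frac dp$, equation \eqref{eq:euler} is locally well-posed in a Banach space
$\A^{m,p}_{N;0}\subseteq H^{m,p}_{loc}$ of vector fields of the form
\begin{equation}\label{eq:MT}
\sum_{0\le j\le k\le N}\frac{a_{k,j}(\theta)(\log r)^j}{r^k}+o\Big(\frac1{r^N}\Big)\quad\text{as }r\to\infty.
\end{equation}
They showed by an example that the logarithms cannot all be omitted, and they expected the solutions to be
global when $d=2$.

\medskip

In this paper we ask which sets of powers and logarithms can take the place of the one in \eqref{eq:MT}.
Fix $1<p<\infty$ and a non-integer $\sigma>0$. An {\em index set} of order $\sigma$ is a finite, possibly empty,
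set $E\subseteq(-\infty,\sigma)\times\Z_{\ge0}$ such that $(\lambda,j)\in E$ implies $(\lambda,i)\in E$ for
$0\le i\le j$. The numbers $\lambda$ that occur are its {\em exponents}. The asymptotic space $\A^{m,p}_E$
consists of vector fields
\begin{equation}\label{eq:expansion}
u(x)=\sum_{(\lambda,j)\in E}\frac{a_{\lambda,j}(\theta)(\log r)^j}{r^\lambda}+o\Big(\frac1{r^\sigma}\Big)
\quad\text{as }r\to\infty,
\end{equation}
with Sobolev conditions on the coefficients and the remainder that are given in Section \ref{sec:spaces}.
For $N<\sigma<N+1$ and the index set of \eqref{eq:MT} this is the space $\A^{m,p}_{N;0}$.

Call $\mu\in\R$ {\em resonant} if $\mu\in\Z\setminus\{1,\dots,d\}$. Put $e(\mu):=1$ if $\mu$ is resonant and
$e(\mu):=0$ otherwise. We say that $E$ is {\em admissible} if
\begin{itemize}
\item[(A1)] $(k,0)\in E$ for every integer $k$ with $d+1\le k<\sigma$;
\item[(A2)] if $(\lambda,j),(\lambda',j')\in E$ and $\mu:=\lambda+\lambda'+1\le\sigma$, then
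$\big(\mu,\,j+j'+e(\mu)\big)\in E$.
\end{itemize}

By a {\em solution} we mean a curve of divergence free vector fields with $u(0)=u_0$ such that
$u_t+u\cdot\nabla u$ is a gradient for each $t$. If $u$ is a solution, then so is
\begin{equation}\label{eq:galilei}
u^g(t,x):=u\big(t,x+g(t)\big)-\dot g(t),\qquad g\in C^2,\quad g(0)=\dot g(0)=0,
\end{equation}
so uniqueness requires a choice of frame. Let $\mean(u)\in\R^d$ be the mean value over $\s$ of the coefficient
$a_{0,0}$, with $\mean(u):=0$ if $(0,0)\notin E$. A solution is {\em normalized} if $\mean(u(t))$ is independent
of $t$. When all exponents exceed $-1/2$, in particular in $\A^{m,p}_{N;0}$, this is the usual condition that
$\nabla{\rm p}\to0$ at infinity (Remark \ref{rem:pressure}). Our main result is the following.

\begin{Th}\label{th:main}
Let $m>1+\frac dp$ be an integer and let $E$ be an index set.
\begin{itemize}
\item[$(a)$] If $E$ is admissible, then for every divergence free $u_0\in\A^{m,p}_E$ equation \eqref{eq:euler} has
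a unique maximal normalized solution
\begin{equation}\label{eq:class}
u\in C^0\big([0,T_*),\A^{m,p}_E\big)\cap C^1\big([0,T_*),\A^{m-1,p}_E\big).
\end{equation}
One has $T_*\ge c/\|u_0\|$ with $c>0$ independent of $u_0$. For each $T>0$ the set of divergence free data with
$T_*>T$ is relatively open, and $u_0\mapsto u$ maps it continuously into
$C^0\big([0,T],\A^{m,p}_E\big)\cap C^1\big([0,T],\A^{m-1,p}_E\big)$.
\item[$(b)$] If $T_*<\infty$ in $(a)$, then $\int_0^{T_*}\|\curl u(t)\|_{L^\infty}\,\dd t=\infty$.
If $d=2$, then $T_*=\infty$.
\item[$(c)$] If $E$ is not admissible, then there is a $C^\infty$ divergence free $u_0\in\A^{m,p}_E$ for which
\eqref{eq:euler} has no solution of class \eqref{eq:class}, normalized or not, for any $T_*>0$.
\end{itemize}
\end{Th}

\begin{Rem}
The index set of \eqref{eq:MT} is admissible, since $j+j'+1\le k+k'+1$. Hence Theorem \ref{th:main} contains
\cite[Theorem 1.1]{MT2} with two derivatives fewer, and it proves the global existence expected there.
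The bound $m>1+\frac dp$ is the classical one; for ill-posedness at the borderline in unweighted spaces
see \cite{BL}.
\end{Rem}

\begin{Rem}
The exponents of an admissible set exceed $-1$ (Lemma \ref{lem:exponents}), and there is no other restriction on
the growth. Indeed, $\mu+1=(\lambda+1)+(\lambda'+1)$ in {\rm (A2)}. Starting from finitely many pairs with
exponents $>-1$, the two rules therefore generate only finitely many pairs below any level, and these form
an admissible set for all $\sigma$ outside a discrete set. For example, when $\sigma<\frac12$, the pair
$(-\frac12,0)$ generates $\{(-\frac12,0),(0,0),(0,1)\}$. Thus data of size $\sqrt r$ can produce a term of
size $\log r$ in $u_t$ and in $\nabla{\rm p}$, which no change of frame removes.
\end{Rem}

\medskip

\noindent{\em Optimal powers of the logarithm.}
Most of the leading logarithms in \eqref{eq:MT} are never created by the flow. For an integer $N\ge0$ and
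$N<\sigma<N+1$ put
\[
E_N:=\big\{(k,j)\in\Z^2\,\big|\,0\le k\le N,\ 0\le j\le(k-d)_+\big\},\qquad (k-d)_+:=\max\{0,k-d\}.
\]

\begin{Th}\label{th:logs}
Let $m>1+\frac dp$.
\begin{itemize}
\item[$(a)$] The set $E_N$ is admissible. In particular, if a divergence free $u_0\in\A^{m,p}_{N;0}$ has no
log terms, then the normalized solution stays in $\A^{m,p}_{E_N}$ for as long as it exists.
\item[$(b)$] For any $d\ge2$ and $N\ge d+1$ there is a $C^\infty$ divergence free $u_0\in\A^{m,p}_{N;0}$ without
log terms such that $a_{k,k-d}(t)\ne0$ for all $d+1\le k\le N$ and all small $t>0$.
\end{itemize}
\end{Th}

\medskip

\noindent{\em Conserved coefficients.}
For admissible $E$, let $E'\subseteq E$ be the smallest index set that contains the pairs $(k,0)$ of (A1) and
the pairs $(\mu,j+j'+e(\mu))$ that (A2) produces from $E$.

\begin{Prop}\label{prop:integrals}
Along a solution given by Theorem \ref{th:main} $(a)$, the coefficients $a_{\lambda,j}$ with
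$(\lambda,j)\in E\setminus E'$ do not depend on $t$.
\end{Prop}

\noindent In $\A^{m,p}_{N;0}$ this shows that the whole coefficient $a_{k,k}$ is conserved for $k\le d$.
In \cite[Proposition 1.1]{MT2} this was obtained for $k<\max\{1,d-2\}$.

\medskip

\noindent{\em Flows of sublinear growth.}
The solutions are first constructed in a weighted Sobolev space $W^m_{-\beta}$, defined in
\eqref{eq:W}, whose elements are $O(r^\beta)$ and need not have any expansion.

\begin{Th}\label{th:weighted}
Let $m>1+\frac dp$ and $0<\beta<1$. Statements $(a)$ and $(b)$ of Theorem \ref{th:main} hold with
$\A^{m,p}_E$, $\A^{m-1,p}_E$ replaced by $W^m_{-\beta}$, $W^{m-1}_{-\beta}$, and with the normalization replaced by
$u(t,0)=u_0(0)$. The solutions in $C^0\big([0,T],W^m_{-\beta}\big)\cap C^1\big([0,T],W^{m-1}_{-\beta}\big)$
with initial data $u_0$ exist only for $T<T_*$, and they are exactly the fields $u^g$ in \eqref{eq:galilei}.
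\end{Th}

\medskip

\noindent{\em Related work.}
Asymptotic spaces with integer exponents were introduced in \cite{MT1}. They were applied to the Euler equation in
\cite{MT2} and to the Navier--Stokes equation in \cite{MT4}. Our definition follows these papers, including the
idea of asking more regularity of the earlier coefficients. Two later works are closest to ours.
Sultan and Topalov \cite{ST} proved global well-posedness for $d=2$ and $m>3+\frac2p$ in the subspace of
$\A^{m,p}_{N;0}$ whose asymptotic parts are combinations of the functions $z^{-k}\bar z^{-l}$. There the angular
coefficients lie in finite dimensional spaces and no logarithms occur. (Theorem \ref{th:main} $(c)$ concerns spaces
with unrestricted angular coefficients.) McOwen and Topalov \cite{MT3}, extending Cantor \cite{Cantor}, treated
data in weighted Sobolev spaces with growth $r^\beta$, $\beta<\frac12$. They need only $m>1+\frac dp$ when
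$1-d<\beta<\frac12$, they obtain global solutions for decaying data in the plane, and they describe the log-free
expansion created by rapidly decaying data. The necessity of (A1) is essentially contained in their paper and
goes back to Dobrokhotov and Shafarevich \cite{DS}. The local statement of Theorem \ref{th:weighted} extends
\cite{MT3} to $\frac12\le\beta<1$.

In the plane, growing solutions with bounded vorticity were constructed by Benedetto, Marchioro and Pulvirenti
\cite{BMP} for any $\beta<1$ under an integrability condition on the vorticity. Without such a condition, see
Cozzi and Kelliher \cite{CK} and Cobb and Koch \cite{CoK} for $\beta<\frac12$, and Elgindi and Jeong \cite{EJ}
for linear growth under rotational symmetry. These works do not concern expansions at infinity.
For the role of \eqref{eq:galilei} in the uniqueness problem see Kelliher \cite{Kelliher}.
To our knowledge, the characterization in Theorem \ref{th:main}, well-posedness with growing expansions, global
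existence in the whole space $\A^{m,p}_{N;0}$, and Theorem \ref{th:logs} are new.

Unlike \cite{MT2}, we work in Eulerian variables, and we do not study the analyticity of the Lagrangian flow.
We recover the expansion of a solution in $W^m_{-\beta}$ in finitely many steps. In each step the velocity
equation yields further terms at the cost of one derivative of the remainder, and the vorticity equation
restores that derivative. We rely on McOwen's theorem \cite{McOwen} on the Laplacian in weighted spaces. The
continuation argument is that of Beale, Kato and Majda \cite{BKM}, and the language of index sets is borrowed
from the theory of polyhomogeneous functions \cite{Melrose}.

\medskip

\noindent{\em Organization of the paper.}
The spaces are defined in Section \ref{sec:spaces}. Sections \ref{sec:laplace} and \ref{sec:transport} contain
the linear theory, and Theorem \ref{th:weighted} is proved in Section \ref{sec:weighted}.
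Section \ref{sec:propagation} carries out the inductive step just described, and Section \ref{sec:resonance}
computes the coefficient of a newly created logarithm. Theorem \ref{th:main}, Proposition \ref{prop:integrals}
and Theorem \ref{th:logs} are proved in Section \ref{sec:proofs}. Appendix \ref{sec:properties} lists properties
of the weighted spaces, and Appendix \ref{sec:examples} constructs the vector fields used for the sharpness
statements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic spaces with general index sets}\label{sec:spaces}
In this section we fix the notation and define the spaces. From now on $m>1+\frac dp$ is an integer,
so that $m\ge2$.

We write $\dd u=(\partial_ju_i)_{i,j}$ for the Jacobian matrix and $\curl u:=\dd u-(\dd u)^T$. For a matrix field
$A$ we put $(\Div A)_i:=\sum_j\partial_jA_{ij}$. Then
\begin{equation}\label{eq:hodge}
\Delta u=\Div\curl u+\nabla\Div u.
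\end{equation}
The space of real homogeneous harmonic polynomials of degree $l$ is denoted by $\HH_l$. For a Banach space $Y$ we
abbreviate $C^0([0,T],Y)$, $C^1([0,T],Y)$, $L^1([0,T],Y)$ to $C_TY$, $C^1_TY$, $L^1_TY$.

\medskip

\noindent{\em Weighted spaces.}
Let $\x:=\sqrt{1+|x|^2}$. For an integer $k\ge0$ and $s\in\R$, let $W^k_s$ be the space of scalar, vector or
matrix valued $f\in H^{k,p}_{loc}(\R^d)$ with finite norm
\begin{equation}\label{eq:W}
\|f\|_{k,s}:=\sum_{|\alpha|\le k}\big\|\x^{s+|\alpha|-d/p}\,\partial^\alpha f\big\|_{L^p}.
\end{equation}
This is the space $W^{k,p}_{s-d/p}$ of \cite{MT2,MT3}. We have shifted the weight so that $f=O(r^{-s})$ when
$k>\frac dp$. Constants belong to $W^k_s$ if and only if $s<0$.

\medskip

\noindent{\em Asymptotic spaces.}
Fix a smooth function $\chi=\chi(r)$ that vanishes for $r\le1$ and equals one for $r\ge2$. A {\em term of type}
$(\lambda,j)$, with exponent $\lambda$ and coefficient $a$, is a function
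$\chi\,a(\theta)r^{-\lambda}(\log r)^j$. Up to functions supported in $1\le r\le2$, types add under
multiplication, and a first derivative of a term of type $(\lambda,j)$ is a sum of terms of types
$(\lambda+1,i)$, $i\le j$, whose coefficients have one derivative fewer.

Given an index set $E$ of order $\sigma$, fix $\kappa>0$ such that $\kappa\le1+\lambda$ for all exponents
$\lambda>-1$, and put
\[
\nu(\lambda):=\big\lceil(\sigma-\lambda)/\kappa\big\rceil\ge1\qquad(\lambda<\sigma).
\]
The results hold for any such $\kappa$; for definiteness we take $\kappa=1$ if no exponent is negative.
The space $\A^{m,p}_E$ consists of the fields
\begin{equation}\label{eq:A}
u=\chi\sum_{(\lambda,j)\in E}\frac{a_{\lambda,j}(\theta)(\log r)^j}{r^\lambda}+w,\qquad
a_{\lambda,j}\in H^{m+\nu(\lambda),p}(\s),\quad w\in W^m_\sigma.
\end{equation}
The decomposition is unique by Lemma \ref{lem:terms}, and the sum of the norms of the $a_{\lambda,j}$ and of $w$
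makes $\A^{m,p}_E$ a Banach space. The space $\A^{m-1,p}_E$ is defined in the same way. For the index set of
\eqref{eq:MT} we have $\nu(k)=N+1-k$, so \eqref{eq:A} is the definition of $\A^{m,p}_{N;0}$ in \cite{MT2}, with the
weight $\gamma_N=\sigma-d/p$.

\begin{Lem}\label{lem:exponents}
If $E$ is admissible, then all its exponents exceed $-1$. If $\lambda$ and $\lambda'$ are exponents and
$\mu=\lambda+\lambda'+1<\sigma$, then $\nu(\mu)+1\le\min\{\nu(\lambda),\nu(\lambda')\}$.
\end{Lem}

\begin{proof}
Let $\lambda$ be the least exponent and let $j$ be maximal with $(\lambda,j)\in E$. If $\lambda<-1$, then (A2)
gives the smaller exponent $2\lambda+1$. If $\lambda=-1$, it gives $(-1,2j+1)\in E$. Both are impossible.
The second claim follows from $\mu\ge\max\{\lambda,\lambda'\}+\kappa$.
\end{proof}

\begin{Lem}\label{lem:limit}
Let $u$ be a finite sum of terms with continuous coefficients and of a remainder that tends to zero at infinity.
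If $u(x)\to c$ as $r\to\infty$, then $\mean(u)=c$.
\end{Lem}

\begin{proof}
The sum of the terms with $\lambda\le0$ tends to $c$ along every ray. Hence $a_{0,0}\equiv c$ and the other
coefficients in this sum vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Laplace operator and the curl}\label{sec:laplace}
In this section we invert $\Delta$, first on remainders and then on terms, and we recover a growing vector field
from its curl. We start from the following theorem of McOwen \cite[Theorem 0]{McOwen}, where it is proved for
$k=0$. The general case follows from Lemma \ref{lem:W} $(d)$; see also \cite[Section 3]{MT3}.

\begin{Th}\label{th:mcowen}
Let $k\ge0$ and $s\in\R\setminus\Z$. The kernel of $\Delta:W^{k+2}_s\to W^k_{s+2}$ consists of the harmonic
polynomials of degree $<-s$. Its image consists of those $f$ for which $\int fh\,\dd x=0$ for all harmonic
polynomials $h$ of degree $<s+2-d$.
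\end{Th}

For $h\in\HH_l$ put $h^*:=r^{2-d-2l}h$, except that $h^*:=h\log r$ if $d=2$ and $l=0$. Extend $h\mapsto h^*$
linearly to all harmonic polynomials. The function $h^*$ is harmonic on $\R^d\setminus\{0\}$.
The next lemma is a form of \cite[Lemma A.3]{MT2}.

\begin{Lem}\label{lem:poisson_remainder}
Let $k\ge0$ and $s\notin\Z$. There is a bounded linear map that assigns to $f\in W^k_{s+2}$ a harmonic polynomial
$h$ of degree $<s+2-d$ and a function $w\in W^{k+2}_s$ with $\Delta(\chi h^*+w)=f$. Moreover, with constants
$c_l\ne0$,
\begin{equation}\label{eq:moments}
\int_{\R^d}fh'\,\dd x=c_l\int_\s hh'\qquad\text{for }h'\in\HH_l,\ l<s+2-d.
\end{equation}
\end{Lem}

\begin{proof}
The function $\Delta(\chi h^*)$ lies in $C_c^\infty$. Green's formula and the orthogonality of spherical
harmonics give $\int\Delta(\chi h^*)h'\,\dd x=c_l\int_\s hh'$ for $h'\in\HH_l$. Here $c_l=2-d-2l$, except that
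$c_0=1$ for $d=2$. Define $h$ by \eqref{eq:moments}. Then $f-\Delta(\chi h^*)$ lies in the image described in
Theorem \ref{th:mcowen}, on which $\Delta$ has a bounded right inverse.
\end{proof}

The pressure gradient is made of {\em third} derivatives of $\Delta^{-1}(u\otimes u)$. This is the reason why the
exponents $1,\dots,d$ are not resonant.

\begin{Lem}\label{lem:poisson_term}
Let $\mu\in\R$, $J\ge0$, and $a\in H^{k,p}(\s)$ with $k\ge1$. On $\R^d\setminus\{0\}$ the equation
$\Delta\Theta=a(\theta)r^{1-\mu}(\log r)^J$ has a solution $\Theta=r^{3-\mu}\sum_{i\le J+2}a_i(\theta)(\log r)^i$,
where the $a_i\in H^{k+2,p}(\s)$ are bounded linear functions of $a$, such that the third derivatives of $\Theta$
contain $\log r$ only to powers $\le J+e(\mu)$.
\end{Lem}

\begin{proof}
Put $n:=3-\mu$, $\tau:=\log r$ and $\Theta=r^n\Xi(\theta,\tau)$. The equation becomes
\[
(D+\Lambda)\Xi=a\tau^J,\qquad D:=\partial_\tau^2+(2n+d-2)\partial_\tau,\quad\Lambda:=\Delta_\s+n(n+d-2).
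\]
Write $a=a'+Y$, where $Y$ is the $L^2$-projection of $a$ onto the finite dimensional space $\ker\Lambda$. On the
functions orthogonal to its kernel, $\Lambda:H^{k+2,p}(\s)\to H^{k,p}(\s)$ is invertible. As $D^{J+1}\tau^J=0$,
the equation with right side $a'\tau^J$ has the solution $\sum_{i=0}^J(-D)^i\Lambda^{-i-1}(a'\tau^J)$, which has
degree $\le J$ in $\tau$.

Suppose $Y\ne0$. Then $r^nY$ is harmonic, so $n$ is an integer with $n\ge0$ or $n\le2-d$. The equation with right
side $Y\tau^J$ has the solution $Y\pi(\tau)$, where $\pi$ is a fixed polynomial with $D\pi=\tau^J$.
If $(d,n)=(2,0)$, then $\deg\pi=J+2$ and $Y$ is constant. The derivatives of $Y\pi(\log r)$ then have degree
$\le J+1$ in $\log r$, and $\mu=3$ is resonant. In all other cases $2n+d-2\ne0$ and $\deg\pi=J+1$, which suffices
for resonant $\mu$. If $\mu$ is not resonant, then $3-d\le n\le2$, and hence $n\in\{0,1,2\}$. In this case $r^nY$
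is a polynomial of degree at most two, so one of the three derivatives must fall on $\pi(\log r)$.
\end{proof}

For the rest of the paper $0<\beta<1$ and $\eps:=1-\beta$. A harmonic function in $W^0_{-\beta}$ is a polynomial
of degree $<\beta$, hence a constant. Likewise, a harmonic function in $W^0_\eps$ is zero. A matrix field $\zeta$
is called {\em closed} if it is skew-symmetric and
$\partial_l\zeta_{ij}+\partial_i\zeta_{jl}+\partial_j\zeta_{li}=0$.

\begin{Lem}\label{lem:biot_savart}
There is a linear operator $K$ on skew-symmetric matrix fields, bounded from $W^k_\eps$ to $W^{k+1}_{-\beta}$ for
$k=m-2$ and $k=m-1$, such that $\Div K\zeta=0$ and $(K\zeta)(0)=0$. If $\zeta$ is closed, then
$\curl K\zeta=\zeta$. If $u\in W^m_{-\beta}$ is divergence free, then $u=u(0)+K\curl u$.
\end{Lem}

\begin{proof}
By Theorem \ref{th:mcowen} there is a skew-symmetric $\Psi\in W^{k+2}_{-1-\beta}$ with $\Delta\Psi=\zeta$, and it is
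unique up to an affine function. Hence $K\zeta:=\Div\Psi-(\Div\Psi)(0)$ is well defined and bounded; note that
$k+1>\frac dp$. It is divergence free because $\Psi$ is skew-symmetric. For closed $\zeta$ we have
$\Delta\curl K\zeta=\curl\Div\zeta=\Delta\zeta$, so $\curl K\zeta-\zeta\in W^0_\eps$ vanishes.
Finally, $u-K\curl u$ is harmonic by \eqref{eq:hodge}, hence constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transport equations in weighted spaces}\label{sec:transport}
In this section we solve the linear equations that appear in the sequel. The weight $s$ of the unknown is
arbitrary and unrelated to the growth of the transporting field.

For $M,T>0$ let $\V_M$ be the set of vector fields $v\in C_TW^{m-1}_{-\beta}$ with $\|v(t)\|_{m,-\beta}\le M$ for
all $t$, equipped with the metric of $C_TW^{m-1}_{-\beta}$. Since $W^m_{-\beta}$ is reflexive and separable, $\V_M$
is complete, and its elements are weakly continuous, hence measurable, with values in $W^m_{-\beta}$.
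By the compact Sobolev embedding, $v$ and $\dd v$ are continuous in $(t,x)$. Also,
\[
[v]:=\|\x^{-1}v\|_{L^\infty}+\|\dd v\|_{L^\infty}\le CM.
\]
Hence $v$ has a global $C^1$ flow $\varphi(t)$. Consider, in the sense of distributions, the problem
\begin{equation}\label{eq:transport}
f_t+v\cdot\nabla f=F,\qquad f(0)=f_0.
\end{equation}

\begin{Lem}\label{lem:transport}
Let $0\le k\le m-1$ and $s\in\R$. There is a continuous map $(v,f_0,F)\mapsto f=\Sol_v(f_0,F)$ from
$\V_M\times W^k_s\times L^1_TW^k_s$ to $C_TW^k_s$, linear in $(f_0,F)$, such that $f$ solves \eqref{eq:transport}
and
\begin{align}
\|f(t)\|_{0,s}&\le\|f_0\|_{0,s}+\int_0^t\big(C_s[v]\,\|f\|_{0,s}+\|F\|_{0,s}\big)\,\dd\tau,\label{eq:T0}\\
\|f(t)\|_{k,s}&\le C\Big(\|f_0\|_{k,s}+\int_0^t\|F\|_{k,s}\,\dd\tau\Big).\label{eq:Tk}
\end{align}
Here $C_s$ is independent of $M$ and $T$, and $C$ depends on them only through an upper bound for $MT$.
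If $\Div v=0$, then $f$ is the only solution in $C_TW^0_s$, and
\begin{equation}\label{eq:characteristics}
f(t)\circ\varphi(t)=f_0+\int_0^tF(\tau)\circ\varphi(\tau)\,\dd\tau.
\end{equation}
\end{Lem}

\begin{proof}
First let $v$, $f_0$ and $F$ be smooth and compactly supported in $x$, and solve \eqref{eq:transport} along
characteristics. Multiplying by $\x^{sp-d}|f|^{p-2}f$ and using $|\Div(\x^{sp-d}v)|\le C[v]\x^{sp-d}$, we get
\eqref{eq:T0}. Now let $1\le|\alpha|\le k\le m$. The commutator $[\partial^\alpha,v\cdot\nabla]f$ is a sum of
products $\partial^\gamma(\dd v)\,\partial^{\gamma'}(\nabla f)$ with $|\gamma|+|\gamma'|=|\alpha|-1$.
By Lemma \ref{lem:W} $(b)$, its norm in $W^0_{s+|\alpha|}$ is at most
\[
C\|\dd v\|_{m-1,0}\|\nabla f\|_{k-1,s+1}\le CM\|f\|_{k,s}.
\]
Applying \eqref{eq:T0} to $\partial^\alpha f$ and using Gronwall's lemma, we obtain \eqref{eq:Tk} for all $k\le m$.
If $\tilde f$ is the solution for another such field $\tilde v\in\V_M$, then $f-\tilde f$ solves
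\eqref{eq:transport} with zero initial value and right side $(\tilde v-v)\cdot\nabla\tilde f$. So, for $k\le m-1$,
\begin{equation}\label{eq:Tdiff}
\|f-\tilde f\|_{C_TW^k_s}\le CT\|v-\tilde v\|_{C_TW^{m-1}_{-\beta}}
\big(\|f_0\|_{k+1,s}+\|F\|_{L^1_TW^{k+1}_s}\big).
\end{equation}

Let $P_n$ be mollification at scale $1/n$ followed by multiplication by $1-\chi(r/n)$. On each $W^k_s$ these
operators are uniformly bounded and converge strongly to the identity, and $[P_nv]\le C[v]$. For $v\in\V_M$ we have
$P_nv\in\V_{CM}$ and $P_nv\to v$ in $C_TW^{m-1}_{-\beta}$. By \eqref{eq:Tk}, \eqref{eq:Tdiff} and the density of
smooth compactly supported data, the operators $\Sol_{P_nv}$ converge strongly. Their limit $\Sol_v$ produces
solutions of \eqref{eq:transport}. It inherits \eqref{eq:T0}, \eqref{eq:Tk} and, for smooth data,
\eqref{eq:Tdiff}. The last two estimates give the joint continuity.

If $\Div v=0$, then $\varphi(t)$ preserves volume. Testing any solution in $C_TW^0_s$ against the compactly
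supported $C^1$ functions $\psi\circ\varphi(t)^{-1}$, $\psi\in C_c^\infty$, gives \eqref{eq:characteristics}, and
hence uniqueness.
\end{proof}

The Lie derivative of a matrix field $\zeta$, regarded as a covariant tensor, is
\[
\LL_v\zeta:=v\cdot\nabla\zeta+B(v,\zeta),\qquad B(v,\zeta):=\zeta\,\dd v+(\dd v)^T\zeta.
\]
One has $\curl(u\cdot\nabla u)=\LL_u\curl u$. Consider the problem
\begin{equation}\label{eq:lie}
\zeta_t+\LL_v\zeta=F,\qquad\zeta(0)=\zeta_0.
\end{equation}

\begin{Lem}\label{lem:lie}
Let $0\le k\le m-1$, $s\in\R$, $v\in\V_M$, $\zeta_0\in W^k_s$ and $F\in L^1_TW^k_s$. Then \eqref{eq:lie} has a
solution $\zeta\in C_TW^k_s$ that obeys \eqref{eq:Tk} and has the following properties.
\begin{itemize}
\item[$(a)$] If $\Div v=0$, it is the only solution in $C_TW^0_{s'}$, for any $s'\le s$.
\item[$(b)$] If $(v_n,\zeta_{0,n},F_n)\to(v,\zeta_0,F)$ in $\V_M\times W^k_s\times L^1_TW^k_s$, then, uniformly
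in $t$,
\[
\|\zeta_n(t)-\zeta(t)\|_{k,s}\le o(1)+C\int_0^t\|v_n-v\|_{m,-\beta}\,\dd\tau.
\]
\item[$(c)$] If $F=0$ and $\zeta_0=\curl u_0$ with $u_0\in W^m_{-\beta}$, then $\zeta(t)$ is closed.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma \ref{lem:W} $(b)$, $\|B(v,\zeta)\|_{k,s}\le C\|v\|_{m,-\beta}\|\zeta\|_{k,s}$. In view of \eqref{eq:Tk},
the linear Volterra equation $\zeta=\Sol_v\big(\zeta_0,F-B(v,\zeta)\big)$ has a unique solution in $C_TW^k_s$, and
Gronwall's lemma gives the estimate. If $\Div v=0$, every solution of \eqref{eq:lie} in $C_TW^0_{s'}$ solves this
Volterra equation, which proves $(a)$. Next,
\begin{align*}
\zeta_n-\zeta={}&(\Sol_{v_n}-\Sol_v)\big(\zeta_0,F-B(v,\zeta)\big)\\
&+\Sol_{v_n}\big(\zeta_{0,n}-\zeta_0,\ F_n-F-B(v_n-v,\zeta)-B(v_n,\zeta_n-\zeta)\big).
\end{align*}
The first summand tends to zero by Lemma \ref{lem:transport}, so $(b)$ follows from \eqref{eq:Tk} and Gronwall's
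lemma. For $(c)$, take $v_n=P_nv$ and $\zeta_{0,n}=\curl P_nu_0$. Then $\zeta_n(t)$ is the push-forward of a closed
two-form by a smooth diffeomorphism, so it is closed. By dominated convergence $v_n\to v$ in $L^1_TW^m_{-\beta}$,
and $(b)$ gives $\zeta_n\to\zeta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flows of sublinear growth}\label{sec:weighted}
In this section we prove Theorem \ref{th:weighted}. Put
\[
{\mathcal W}_T:=C_TW^m_{-\beta}\cap C^1_TW^{m-1}_{-\beta}.
\]
A divergence free $u\in{\mathcal W}_T$ with $u(0)=u_0$ is a solution if and only if $\omega:=\curl u$ satisfies
\begin{equation}\label{eq:vorticity}
\omega_t+\LL_u\omega=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:weighted}]
{\em Existence and uniqueness.} Let $u_0$ be divergence free with $\|u_0\|_{m,-\beta}\le\rho$. For divergence free
$v\in\V_M$, let $\zeta\in C_TW^{m-1}_\eps$ solve \eqref{eq:lie} with $F=0$ and $\zeta_0=\curl u_0$, and put
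\[
\Phi_{u_0}(v):=u_0(0)+K\zeta\in C_TW^m_{-\beta}.
\]
If $MT\le1$, then $\|\Phi_{u_0}(v)(t)\|_{m,-\beta}\le C_1\rho$ with $C_1$ independent of $\rho$, $M$ and $T$.
We take $M:=C_1\rho$. Let $\tilde\zeta$ correspond to another such pair $(\tilde u_0,\tilde v)$. The difference
$\zeta-\tilde\zeta$ solves \eqref{eq:lie} with $F=\LL_{\tilde v-v}\tilde\zeta$, and Lemma \ref{lem:W} $(b)$ gives
$\|F\|_{m-2,\eps}\le C\|v-\tilde v\|_{m-1,-\beta}\|\tilde\zeta\|_{m-1,\eps}$. Hence
\begin{equation}\label{eq:contraction}
\|\Phi_{u_0}(v)-\Phi_{\tilde u_0}(\tilde v)\|_{C_TW^{m-1}_{-\beta}}\le
C\|u_0-\tilde u_0\|_{m-1,-\beta}+CMT\|v-\tilde v\|_{C_TW^{m-1}_{-\beta}}.
\end{equation}
For $T=c/\rho$ with $c$ small, $\Phi_{u_0}$ is a contraction of the closed set of divergence free fields in $\V_M$.
Its fixed point $u$ lies in $C_TW^m_{-\beta}$. By Lemma \ref{lem:biot_savart} and Lemma \ref{lem:lie} $(c)$,
$u(0)=u_0$ and $\curl u=\zeta$. Thus \eqref{eq:vorticity} holds, and
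\begin{equation}\label{eq:u_t}
u_t=-K\LL_u\curl u\in C_TW^{m-1}_{-\beta}.
\end{equation}
Conversely, a solution in ${\mathcal W}_T$ with $u(t,0)=u_0(0)$ is a fixed point of $\Phi_{u_0}$ in some
$\V_{M'}$. Uniqueness follows by applying \eqref{eq:contraction} on successive short intervals.

\smallskip

{\em Continuous dependence.} Let $u_{0,n}\to u_0$ in the ball of radius $\rho$. By \eqref{eq:contraction},
$u_n\to u$ in $\V_M$. Then Lemma \ref{lem:biot_savart} and Lemma \ref{lem:lie} $(b)$ give
\[
\|u_n(t)-u(t)\|_{m,-\beta}\le o(1)+C\int_0^t\|u_n-u\|_{m,-\beta}\,\dd\tau.
\]
By Gronwall's lemma and \eqref{eq:u_t}, $u_n\to u$ in ${\mathcal W}_T$. Any compact subinterval of $[0,T_*)$ is
covered by finitely many such steps. This proves the openness and continuity statements.

\smallskip

{\em Other frames.} Translations act strongly continuously on the spaces $W^k_s$. Hence $(u,g)\mapsto u^g$ is
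continuous from ${\mathcal W}_T\times C^2$ to ${\mathcal W}_T$, and it maps solutions to solutions.
Let $\tilde u\in{\mathcal W}_T$ be any solution. It is $C^1$ in $(t,x)$ and uniformly Lipschitz in $x$. So the
equation $\dot g=\tilde u(t,g)-u_0(0)$, $g(0)=0$, has a $C^2$ solution on $[0,T]$, and $\dot g(0)=0$.
Since $\tilde u^g(t,0)=u_0(0)$, we get $T<T_*$ and $\tilde u=u^{-g}$.

\smallskip

{\em Continuation.} Suppose that $T_*<\infty$ and $\int_0^{T_*}\|\omega\|_{L^\infty}\,\dd t<\infty$. Put
$y(t):=\|\omega(t)\|_{m-1,\eps}$. By Lemma \ref{lem:biot_savart}, $\|\dd u\|_{m-1,\eps}\le Cy$. For
$|\alpha|\le m-1$, the derivative $\partial^\alpha\omega$ solves \eqref{eq:transport} with $v=u$ and with $F$ a sum
of products $\partial^\gamma(\dd u)\,\partial^{\gamma'}\omega$, $|\gamma|+|\gamma'|=|\alpha|$.
Lemma \ref{lem:W} $(c)$ gives $\|F\|_{0,\eps+|\alpha|}\le C\|\dd u\|_{L^\infty}\,y$. Since
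$[u]\le|u_0(0)|+C\|\dd u\|_{L^\infty}$, estimate \eqref{eq:T0} yields
\begin{equation}\label{eq:tame}
y(t)\le y(0)\exp\Big(C\int_0^t\big(|u_0(0)|+\|\dd u\|_{L^\infty}\big)\,\dd\tau\Big).
\end{equation}
Fix $d/\eps<q<\infty$. Then $\dd u$ and $\omega$ are in $L^q$, because they are $O(r^{-\eps})$. By
\eqref{eq:hodge} and Liouville's theorem, the entries of $\dd u$ are combinations of double Riesz transforms of
the entries of $\omega$. In particular $\|\dd u\|_{L^q}\le C\|\omega\|_{L^q}$, and \eqref{eq:characteristics} gives
\[
\|\omega(t)\|_{L^q}\le\|\omega(0)\|_{L^q}+C\int_0^t\|\omega\|_{L^\infty}\|\omega\|_{L^q}\,\dd\tau.
\]
So $\|\omega\|_{L^q}$ is bounded on $[0,T_*)$. By Lemma \ref{lem:W} $(a)$, $Cy$ bounds the H\"older seminorm of
$\omega$ of some order $\vartheta\in(0,1)$. The kernels of the Riesz transforms above are homogeneous of degree
$-d$ with mean zero on spheres. Splitting the integrals at the radii $\delta:=({\rm e}+y)^{-1/\vartheta}$ and $1$,
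we find
\[
\|\dd u\|_{L^\infty}\le C\big(\delta^\vartheta y+\|\omega\|_{L^\infty}(1+|\log\delta|)+\|\omega\|_{L^q}\big)
\le C'\big(1+\|\omega\|_{L^\infty}\big)\log({\rm e}+y).
\]
Insert this into \eqref{eq:tame} and apply Gronwall's lemma to $\log({\rm e}+y)$. It follows that $y$, and hence
$\|u\|_{m,-\beta}$, is bounded on $[0,T_*)$. This contradicts the lower bound $c/\rho$ for the existence time.

If $d=2$, then $B(u,\omega)=(\Div u)\,\omega=0$. By \eqref{eq:characteristics}, $\|\omega(t)\|_{L^\infty}$ is
constant, and so $T_*=\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Propagation of the asymptotics}\label{sec:propagation}
In this section we show how to lengthen the expansion of a given solution without shortening its interval of
existence. We assume that $E$ is admissible.

By Lemma \ref{lem:exponents} we can fix $\beta\in(0,1)$ so that all exponents exceed $-\beta$. Choose numbers
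\[
-\beta=s_0<s_1<\dots<s_I=\sigma,\qquad s_{i+1}-s_i\le\eps,
\]
none of which is an integer or an exponent. For $k\in\{m-1,m\}$ let $\X^k_i$ be the Banach space of fields
$u=U+w$, where $w\in W^k_{s_i}$ and $U$ is a sum of terms of types $(\lambda,j)\in E$, $\lambda<s_i$, with
coefficients in $H^{m+\nu(\lambda),p}(\s)$. The regularity of the coefficients depends neither on $k$ nor on $i$.
By Lemma \ref{lem:terms} the inclusions $\X^k_{i+1}\subseteq\X^k_i$ are bounded, and
\[
\X^k_0=W^k_{-\beta},\qquad\X^m_I=\A^{m,p}_E,\qquad\X^{m-1}_I\subseteq\A^{m-1,p}_E.
\]
If $s_i>0$, then $\mean$ is a bounded linear map on $\X^k_i$, and Lemma \ref{lem:limit} applies.

\begin{Lem}\label{lem:N}
For $0\le i<I$ there is a bounded quadratic map $\NN_i:\X^m_i\to\X^{m-1}_{i+1}$ such that
\begin{equation}\label{eq:N}
\Delta\NN_i(u)=(\nabla\Div-\Delta)\Div(u\otimes u).
\end{equation}
All terms of $\NN_i(u)$ have types in $E'$, and $\mean(\NN_i(u))=0$ if $s_{i+1}>0$.
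\end{Lem}

\begin{proof}
Write $s=s_i$, $s'=s_{i+1}$ and $u=U+w$. Both $U$ and $w$ lie in $W^m_{-\beta}$, so
\[
u\otimes u-U\otimes U\in W^m_{s-\beta}\subseteq W^m_{s'-1}.
\]
Up to a compactly supported function in $H^{m,p}$, the product $U\otimes U$ is a sum of terms of types
$(\mu-1,J)$, where $\mu=\lambda+\lambda'+1$, $J=j+j'$, and $(\lambda,j),(\lambda',j')\in E$. The case $\mu=s'$
cannot occur, since (A2) would make $s'$ an exponent. The terms with $\mu>s'$ lie in $W^m_{s'-1}$. If $\mu<s'$,
then $(\mu,J+e(\mu))\in E'$, and by Lemma \ref{lem:exponents} the coefficient lies in $H^{m+\nu(\mu)+1,p}(\s)$.

Apply Lemma \ref{lem:poisson_term} to each entry of each term with $\mu<s'$, and let $\Theta_1$ be the sum of the
solutions. Then $u\otimes u-\Delta(\chi\Theta_1)\in W^m_{s'-1}$. By Lemma \ref{lem:poisson_remainder} there are a
matrix $h$ of harmonic polynomials of degree $<s'-1-d$ and $\Theta_2\in W^{m+2}_{s'-3}$ such that
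\[
\Theta:=\chi\Theta_1+\chi h^*+\Theta_2\quad\text{satisfies}\quad\Delta\Theta=u\otimes u.
\]
The field $\nabla\Div\Div\Theta-\Div(u\otimes u)$ satisfies \eqref{eq:N}. Modulo $W^{m-1}_{s'}$ it consists of terms
of two kinds. Those coming from $\Theta_1$ and $u\otimes u$ have types $(\mu,j'')$ with $j''\le J+e(\mu)$, and their
coefficients are in $H^{m+\nu(\mu),p}(\s)$. Those coming from $h^*$ have types $(d+1+l,0)$ with $l\ge0$ and
$d+1+l<s'$, and their coefficients are smooth. All these types belong to $E'\subseteq E$, so the field lies in
$\X^{m-1}_{i+1}$. If $s'<0$, we take it for $\NN_i(u)$. If $s'>0$, we first subtract from it the value of $\mean$
on it; this constant can be non-zero only if $(0,0)\in E'$. All operations after the formation of $u\otimes u$ are
linear and bounded.
\end{proof}

Let $u\in{\mathcal W}_T\cap C_T\X^m_i$ be a solution. Since $u_t$ is divergence free and $u_t+\Div(u\otimes u)$ is
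curl free, \eqref{eq:hodge} and \eqref{eq:N} show that $u_t-\NN_i(u)\in W^{m-1}_{-\beta}$ is harmonic. Hence
\begin{equation}\label{eq:c}
u_t=\NN_i(u)+c_i(t),\qquad c_i\in C^0\big([0,T],\R^d\big).
\end{equation}

\begin{Prop}\label{prop:step}
Let $u\in{\mathcal W}_T\cap C_T\X^m_i$ be a solution with $u_0\in\A^{m,p}_E$. If $s_{i+1}>0$, assume in addition that
$c_i\equiv0$. Then $u\in C_T\X^m_{i+1}\cap C^1_T\X^{m-1}_{i+1}$. A sequence of such solutions converges in this
space if it converges in ${\mathcal W}_T\cap C_T\X^m_i$ and the initial data converge in $\A^{m,p}_E$.
\end{Prop}

\begin{proof}
Again write $s=s_i$ and $s'=s_{i+1}$. The right side of \eqref{eq:c} lies in $C_T\X^{m-1}_{i+1}$, because constants
belong to $W^{m-1}_{s'}$ when $s'<0$. Integration in $t$ gives $u\in C^1_T\X^{m-1}_{i+1}$. Let $u=U+w$ be the
decomposition in this space. The coefficients of $U$ lie in $C^1_TH^{m+1,p}(\s)$. The field $w$ differs from the
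remainder of $u$ in $\X^m_i$ by terms with exponents in $(s,s')$. Therefore
\begin{equation}\label{eq:w}
w\in C^1_TW^{m-1}_{s'}\cap C_TW^m_s.
\end{equation}
We have to show that $w\in C_TW^m_{s'}$.

Put $Z:=\curl U\in C^1_TW^m_\eps$ and $\zeta:=\curl w$. By \eqref{eq:vorticity},
\begin{equation}\label{eq:zeta}
\zeta_t+\LL_u\zeta=-\LL_wZ-R,\qquad R:=Z_t+\LL_UZ.
\end{equation}
From \eqref{eq:w}, Lemma \ref{lem:W} $(b)$ and $s'\le s+\eps$ we get
\[
\LL_wZ\in C_TW^{m-1}_{s+1+\eps}\subseteq C_TW^{m-1}_{s'+1},\qquad
\LL_u\zeta\in C_TW^{m-2}_{s+1+\eps},\qquad\zeta_t\in C_TW^{m-2}_{s'+1}.
\]
So \eqref{eq:zeta} shows that $R(t)\in W^0_{s'+1}$. On the other hand, $R$ is a finite sum of terms with
coefficients in $C_TH^{m-1,p}(\s)$ and of a function in $C_TH^{m-1,p}$ supported in $r\le2$.
By Lemma \ref{lem:terms}, the terms with exponents $\le s'+1$ cancel, and hence $R\in C_TW^{m-1}_{s'+1}$.
Also $\zeta(0)\in W^{m-1}_{s'+1}$, because $u_0\in\X^m_{i+1}$. Lemma \ref{lem:lie} and its part $(a)$, applied to
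\eqref{eq:zeta}, now give
\[
\zeta\in C_TW^{m-1}_{s'+1}.
\]

Next, $\Div U=-\Div w\in W^0_{s'+1}$, while all terms of $\Div U$ have exponents $<s'+1$. So these terms cancel,
and $\Div w$ is supported in $r\le2$ and lies in $C_TH^{m,p}$. By \eqref{eq:hodge},
$\Delta w\in C_TW^{m-2}_{s'+2}$. Lemma \ref{lem:W} $(d)$ gives $w\in C_TW^m_{s'}$.

For the last statement we follow the same steps. By \eqref{eq:c}, the functions $c_i$ converge, and so the
solutions converge in $C^1_T\X^{m-1}_{i+1}$. Hence the remainders converge in the space \eqref{eq:w}, and the right
sides of \eqref{eq:zeta} converge in $C_TW^{m-1}_{s'+1}$. By Lemma \ref{lem:lie} $(b)$, the fields $\zeta$
converge in $C_TW^{m-1}_{s'+1}$. By Lemma \ref{lem:W} $(d)$, the remainders converge in $C_TW^m_{s'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resonant exponents}\label{sec:resonance}
In this section we compute the coefficient of the logarithm gained at a resonant exponent. The formula is used in
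both sharpness statements. We write $G:\nabla^2h:=\sum_{i,j}G_{ij}\partial_i\partial_jh$.

\begin{Lem}\label{lem:resonance}
Let the vector field $z$ and the matrix field $\G$ be finite sums of terms with coefficients in $H^{2,p}(\s)$ and of
remainders in $W^1_\sigma$ and $W^2_{\sigma-1}$, respectively. Assume that
\begin{equation}\label{eq:z}
\Div z=0,\qquad\curl(z+\Div\G)=0.
\end{equation}
Let $\mu<\sigma$ be resonant and let $J\ge0$. Suppose that, for $r\ge2$, the part of $z$ with exponent $\mu$ and the
part of $\G$ with exponent $\mu-1$ are
\[
z_1(\log r)^{J+1}+\cdots\quad\text{and}\quad G\,(\log r)^J+\cdots,
\]
where $z_1$ and $G$ are homogeneous, possibly zero, and the dots stand for lower powers of $\log r$.
Then $z_1=\nabla H$, where $H$ is harmonic on $\R^d\setminus\{0\}$ and homogeneous of degree $1-\mu$. For every
harmonic function $h$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $\mu+1-d$,
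\begin{equation}\label{eq:resonance}
(J+1)(d-2\mu)\int_\s Hh=\int_\s G:\nabla^2h.
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{lem:terms}, the two parts satisfy \eqref{eq:z} by themselves. Denote them by $\tilde z$ and
$\tilde\G$, and regard them as functions on $\R^d\setminus\{0\}$. A curl free field $F$ that is homogeneous of degree
$-\mu$ satisfies
\begin{equation}\label{eq:potential}
\nabla(x\cdot F)=(1-\mu)F.
\end{equation}
The coefficient of $(\log r)^{J+1}$ in $\tilde z+\Div\tilde\G$ is $z_1$, and it is curl free. As $\mu\ne1$, it
equals $\nabla H$ with $H$ homogeneous of degree $1-\mu$. Subtract $\nabla\big(H(\log r)^{J+1}\big)$ and repeat the
argument with the next power of $\log r$. This gives
\[
\tilde z+\Div\tilde\G=\nabla\big(H(\log r)^{J+1}+H_0(\log r)^J+\cdots\big),
\]
with coefficients homogeneous of degree $1-\mu$. Take the divergence and compare the two highest powers of
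$\log r$:
\[
\Delta H=0,\qquad\Delta H_0+(J+1)(d-2\mu)\,r^{-2}H=\Div\Div G.
\]
Multiply the second equation by $h$ and integrate over $\s$. By the divergence theorem on an annulus,
$\int_\s\Div Y=0$ for every field $Y$ that is homogeneous of degree $1-d$. So we may integrate by parts twice.
This gives $\int_\s h\,\Delta H_0=0$ and $\int_\s h\Div\Div G=\int_\s G:\nabla^2h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}, Proposition \ref{prop:integrals}, and Theorem \ref{th:logs}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main} $(a)$ and $(b)$]
We use the notation of Section \ref{sec:propagation}. Let $n$ be the index with $s_n<0<s_{n+1}$. Take a divergence
free $u_0\in\A^{m,p}_E\subseteq W^m_{-\beta}$. Let $v$ be the solution given by Theorem \ref{th:weighted}, let $T_*$
be its lifespan, and let $T<T_*$.

Let $u\in{\mathcal W}_T$ be any solution with data $u_0$. Proposition \ref{prop:step}, applied for
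$i=0,\dots,n-1$, gives $u\in C_T\X^m_n$. Put $V[u](t):=\int_0^tc_n\,\dd\tau$, with $c_n$ from \eqref{eq:c}. Then
\begin{equation}\label{eq:drift}
u(t)-V[u](t)=u_0+\int_0^t\NN_n(u)\,\dd\tau\in\X^{m-1}_{n+1},\qquad\mean\big(u(t)-V[u](t)\big)=\mean(u_0).
\end{equation}

We claim that $u$ is a normalized solution in $C_T\A^{m,p}_E\cap C^1_T\A^{m-1,p}_E$ if and only if $V[u]\equiv0$.
If $u$ is such a solution, then \eqref{eq:drift} shows that the constant $V[u](t)$ lies in $\X^{m-1}_{n+1}$ and is
annihilated by $\mean$. It vanishes by Lemma \ref{lem:limit}. Conversely, let $V[u]\equiv0$. Then
Proposition \ref{prop:step} applies with $i=n$, and $u_t=\NN_n(u)\in\X^{m-1}_{n+1}$ satisfies $\mean(u_t)=0$.
Suppose that $u\in C_T\X^m_i$ with $n<i<I$. The constant $c_i(t)=u_t-\NN_i(u)$ lies in $\X^{m-1}_{n+1}$ and is
annihilated by $\mean$, so it vanishes. Thus Proposition \ref{prop:step} applies again. By induction,
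$u\in C_T\X^m_I\cap C^1_T\X^{m-1}_I$, and the claim is proved.

By Theorem \ref{th:weighted}, the solutions in ${\mathcal W}_T$ are the fields $v^g$. Since $\dd v=O(r^{-\eps})$, we
have $v(t,x+g(t))-v(t,x)\to0$ as $r\to\infty$. Therefore
\[
\big(v^g-V[v^g]\big)-\big(v-V[v]\big)\to V[v]-\dot g-V[v^g]\quad\text{as }r\to\infty.
\]
By \eqref{eq:drift} and Lemma \ref{lem:limit}, the limit is zero. Hence $V[v^g]\equiv0$ for exactly one $g$, namely
\begin{equation}\label{eq:g}
g(t)=\int_0^tV[v]\,\dd\tau.
\end{equation}
This $g$ is $C^2$ and $g(0)=\dot g(0)=0$. We have proved existence and uniqueness on $[0,T]$ for each $T<T_*$.
For $T\ge T_*$ there is no solution even in ${\mathcal W}_T$. So the maximal normalized solution has the same
lifespan as $v$. Its curl is a translate of $\curl v$ at each time. The lower bound for $T_*$, the openness
statement, and $(b)$ now follow from Theorem \ref{th:weighted}.

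Finally, $u_0\mapsto v$ is continuous into ${\mathcal W}_T$ by Theorem \ref{th:weighted}, and hence into
$C_T\X^m_n$ by Proposition \ref{prop:step}. By \eqref{eq:c} and \eqref{eq:g}, $g\in C^2$ depends continuously on
$u_0$, and so does $v^g\in{\mathcal W}_T$. Applying the last statement of Proposition \ref{prop:step} to $v^g$ for
$i=0,\dots,I-1$, we obtain the continuous dependence.
\end{proof}

\begin{Rem}\label{rem:pressure}
If all exponents exceed $-\frac12$, we can take $\beta<\frac12$, and all exponents of $E'$ are positive. Then
$u\cdot\nabla u$ and $\NN_n(u)$ tend to zero at infinity, and $\nabla{\rm p}\to-c_n(t)$ by \eqref{eq:c}. So a
solution of class \eqref{eq:class} is normalized if and only if $\nabla{\rm p}\to0$ at infinity.
\end{Rem}

\begin{Rem}\label{rem:lifespan}
The lifespan of a given $u_0$ does not depend on the choice of $m$, $\sigma$ and the admissible set $E$ with
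$u_0\in\A^{m,p}_E$. Indeed, the solutions for two choices lie in a common space ${\mathcal W}_T$. They are
therefore related by \eqref{eq:galilei} for as long as both exist, and $(b)$ applies to each of them.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{prop:integrals}]
We have just seen that $u_t=\NN_{I-1}(u)$. By Lemma \ref{lem:N}, all terms of this field have types in $E'$.
\end{proof}

The remaining proofs use the skew-symmetric matrix fields $A_\lambda[X]$ and the homogeneous divergence free fields
$b_\lambda[X]=\Div A_\lambda[X]$ defined in \eqref{eq:b}.

\begin{proof}[Proof of Theorem \ref{th:main} $(c)$]
Assume that every $C^\infty$ divergence free $u_0\in\A^{m,p}_E$ has a solution of class \eqref{eq:class}. We show
that $E$ is admissible. The field $u_t(0)\in\A^{m-1,p}_E$ satisfies \eqref{eq:z} with $\G=u_0\otimes u_0$. Let
$v,w\in\A^{m,p}_E$ be smooth and divergence free. Taking $v+w$, $v$ and $w$ as initial data and subtracting, we find
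$z\in\A^{m-1,p}_E$ that satisfies \eqref{eq:z} with
\[
\G=v\otimes w+w\otimes v.
\]

{\em Condition} (A1). Let $d+1\le k<\sigma$, $l:=k+1-d\ge2$, and $0\ne h'\in\HH_l$. By Lemma \ref{lem:fields} $(c)$
we can choose $v=w\in C_c^\infty$ so that $f:=\Div\Div\G$ satisfies $\int fh'\,\dd x\ne0$. Write
$z+\Div\G=\nabla\pi$. Then $\pi$ is tempered and $\Delta\pi=f$. By Lemma \ref{lem:poisson_remainder} with
$s=\sigma-1$, $\pi$ is the sum of $\chi h^*$, of an element of $W^2_{\sigma-1}$, and of a harmonic polynomial.
By \eqref{eq:moments}, the component of $h$ in $\HH_l$ is not zero. It contributes to $z$ a non-zero term of type
$(k,0)$, and no other summand has this exponent. By Lemma \ref{lem:terms}, $(k,0)\in E$.

{\em Condition} (A2). Let $(\lambda,j),(\lambda',j')\in E$, $\mu:=\lambda+\lambda'+1\le\sigma$, and $J:=j+j'$. Put
\[
v:=\Div\big(\chi\,(\log r)^jA_\lambda[X]\big),\qquad w:=\Div\big(\chi\,(\log r)^{j'}A_{\lambda'}[X]\big).
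\]
These fields are smooth and divergence free, and they belong to $\A^{m,p}_E$. For $r\ge2$ all terms of $\G$ have
exponent $\mu-1$, and
\[
\G=G\,(\log r)^J+\cdots,\qquad G:=b_\lambda[X]\otimes b_{\lambda'}[X]+b_{\lambda'}[X]\otimes b_\lambda[X].
\]
Choose $X$ as in Lemma \ref{lem:fields} $(a)$. Then $\curl z=-\curl\Div\G$ has a non-zero term of type $(\mu+1,J)$.
As $\mu+1\le\sigma+1$, Lemma \ref{lem:terms} shows that $z$ has a non-zero term of type $(\mu,i)$ with $i\ge J$.
Hence $(\mu,J)\in E$.

Suppose now that $\mu$ is resonant and $(\mu,J+1)\notin E$. For every $X$, Lemma \ref{lem:resonance} applies with
$z_1=0$, and so with $H=0$. Thus $\int_\s G:\nabla^2h=0$ for all harmonic $h$ that are homogeneous of degree
$l=\mu+1-d$. Since $\mu$ is resonant, $l$ is an integer with $l\ge2$ or $l\le1-d$. A non-zero $h$ of this degree
exists, and $l\notin\{0,1\}$. This contradicts Lemma \ref{lem:fields} $(b)$.
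\end{proof}

\begin{proof}[Proof of Theorem \ref{th:logs}]
$(a)$ Condition (A1) is clear. For integers $k,k'\ge0$ and $\mu=k+k'+1$ we have
\[
(k-d)_++(k'-d)_++e(\mu)\le(\mu-1-d)_++e(\mu)=(\mu-d)_+,
\]
which gives (A2). The second assertion follows from the uniqueness in $\A^{m,p}_{N;0}$ and
Remark \ref{rem:lifespan}.

$(b)$ We take
\[
u_0:=\Div\Big(\chi\,\big(A_0[\nabla_\s\phi]+A_1[X]+A_{d-1}[X]\big)\Big),\qquad
\phi=\sum_{l=2}^{N-d}\phi_l,\quad\phi_l\in\HH_{2l+1},
\]
where $X$ and the $\phi_l$ will be chosen below. This field is smooth, divergence free, and has no log terms.
Let $u$ be the normalized solution in $\A^{m,p}_{E_N}$. By Proposition \ref{prop:integrals},
$a_{0,0}(t)=b:=b_0[\nabla_\s\phi]$ for all $t$.

For $d+1\le k\le N$, apply Lemma \ref{lem:resonance} with $z=u_t$, $\G=u\otimes u$, $\mu=k$ and $J=k-d-1$.
Denote the corresponding coefficient $G$ by $G_k(t)$, and put $l:=k+1-d$. The harmonic functions that are
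homogeneous of degree $1-k$ are the $q^*$ with $q\in\HH_l$. Since $a_{k,k-d}(0)=0$, integration in $t$ gives
$a_{k,k-d}(t)\,r^{-k}=\nabla q_l(t)^*$, where $q_l$ is a $C^1$ curve in $\HH_l$, $q_l(0)=0$, and
\begin{equation}\label{eq:q}
(k-d)(d-2k)\int_\s\dot q_l\,h=\int_\s G_k:\nabla^2h,\qquad h\in\HH_l.
\end{equation}

For $k=d+1$ and $t=0$, the only products of terms of $u_0$ with total exponent $d$ are those of the exponents $1$ and
$d-1$. So $G_{d+1}(0)$ is a positive multiple of $b_1[X]\otimes b_{d-1}[X]+b_{d-1}[X]\otimes b_1[X]$, and it does not
depend on $\phi$. By Lemma \ref{lem:fields} $(b)$ we can fix $X$ so that $\hat q_2:=\dot q_2(0)\ne0$.

Now let $d+1\le k<N$. If $i+i'=k$ and $(i-d)_++(i'-d)_+=k-d$, then $\{i,i'\}=\{0,k\}$. Hence
$G_{k+1}=b\otimes\nabla q_l^*+\nabla q_l^*\otimes b$. By \eqref{eq:q},
\[
\dot q_{l+1}=\gamma_l\,M_l[\phi]\,q_l,\qquad2\le l\le N-d,
\]
where the constants $\gamma_l$ are not zero and the maps $M_l[\phi]:\HH_l\to\HH_{l+1}$ are defined in \eqref{eq:M}.
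By induction on $l$,
\[
q_l(t)=\frac{t^{l-1}}{(l-1)!}\,\hat q_l+o(t^{l-1})\quad\text{as }t\to0,\qquad
\hat q_{l+1}:=\gamma_l\,M_l[\phi]\,\hat q_l.
\]
By Lemma \ref{lem:M} $(a)$, $M_l[\phi]=M_l[\phi_2+\dots+\phi_l]$, so $\hat q_l$ depends only on
$\phi_2,\dots,\phi_{l-1}$. Suppose that these have been chosen so that $\hat q_l\ne0$. By Lemma \ref{lem:M} $(b)$,
$\hat q_{l+1}$ is a non-constant affine function of $\phi_l$, and we choose $\phi_l$ so that $\hat q_{l+1}\ne0$.
In this way $\hat q_2,\dots,\hat q_{N+1-d}$ are all non-zero, which proves $(b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Properties of the weighted spaces}\label{sec:properties}
This Appendix records the standard facts about $W^k_s$ used above (cf.\ \cite{MT1}). It is immediate from
\eqref{eq:W} that $\partial_j:W^k_s\to W^{k-1}_{s+1}$ is bounded and that $W^k_{s'}\subseteq W^k_s$ for $s'\ge s$.
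The space $C_c^\infty$ is dense in $W^k_s$.

\begin{Lem}\label{lem:W}
Let $s,s'\in\R$, and let $\gamma,\gamma'$ be multi-indices with $n:=|\gamma|+|\gamma'|\le k$.
\begin{itemize}
\item[$(a)$] If $k>\frac dp$, then $|f(x)|\le C\x^{-s}\|f\|_{k,s}$. If also $s\ge0$, then $C\|f\|_{k,s}$ bounds the
H\"older norm of $f$ on $\R^d$ of some order $\vartheta\in(0,1)$.
\item[$(b)$] If $k'>\frac dp$ and $k\le k'$, then
$\|\partial^\gamma g\,\partial^{\gamma'}f\|_{0,s+s'+n}\le C\|g\|_{k',s'}\|f\|_{k,s}$.
In particular, multiplication $W^{k'}_{s'}\times W^k_s\to W^k_{s+s'}$ is bounded.
\item[$(c)$] $\|\partial^\gamma g\,\partial^{\gamma'}f\|_{0,s+n}\le
C\big(\|g\|_{L^\infty}\|f\|_{k,s}+\|f\|_{L^\infty}\|g\|_{k,s}\big)$.
\item[$(d)$] If $f\in W^0_s$ and $\Delta f\in W^k_{s+2}$, then $f\in W^{k+2}_s$ and
$\|f\|_{k+2,s}\le C\big(\|\Delta f\|_{k,s+2}+\|f\|_{0,s}\big)$.
\end{itemize}
\end{Lem}

\begin{proof}
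Let $D_0:=\{r<2\}$ and $D_i:=\{\frac12<r<2\}$ for $i\ge1$. A change of variables shows that $\|f\|_{k,s}^p$ is
comparable to
\[
\sum_{i\ge0}2^{isp}\,\big\|f(2^i\,\cdot)\big\|^p_{H^{k,p}(D_i)}.
\]
The same holds for slightly larger domains. On the two fixed domains $D_0$ and $D_1$, statements $(a)$--$(d)$ are the
Sobolev embedding, the Sobolev product inequality, the Gagliardo--Nirenberg--Moser inequality, and the interior $L^p$
estimate for $\Delta$; see e.g.\ \cite[Chapter 13]{Taylor}. We apply them to the rescaled functions and sum over
$i$. In $(a)$ and $(b)$ we use that each summand is bounded by the whole sum.
\end{proof}

\begin{Lem}\label{lem:terms}
A term with exponent $\lambda>s$ and coefficient $a\in H^{k,p}(\s)$ belongs to $W^k_s$, with norm at most
$C\|a\|_{H^{k,p}}$. If a finite sum of terms of distinct types, with coefficients in $L^p(\s)$, belongs to $W^0_s$,
then all its terms with exponents $\le s$ vanish.
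\end{Lem}

\begin{proof}
The first statement follows by integration in polar coordinates. For the second, let $\lambda$ be the least exponent
of a non-zero term. The term with this exponent and the highest power of $\log r$ dominates the others. So, for large
$r$, the $L^p$ norm of the sum in the variable $\theta$ is at least $c\,r^{-\lambda}$ with $c>0$. Hence
$\int^\infty r^{(s-\lambda)p-1}\,\dd r<\infty$, that is, $\lambda>s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
Here we construct the two families of vector fields used in Section \ref{sec:proofs}. For $\lambda\in\R$ and a smooth
tangent vector field $X$ on $\s$, extended to $\R^d\setminus\{0\}$ with homogeneity zero, put
\begin{equation}\label{eq:b}
A_\lambda[X]_{ij}:=r^{1-\lambda}(\theta_iX_j-\theta_jX_i),\qquad
b_\lambda[X]:=\Div A_\lambda[X]=r^{-\lambda}\big((\Div_\s X)\,\theta-(d-1-\lambda)X\big).
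\end{equation}
The last equality follows from Euler's identity for $r^{-\lambda}X$. Since $A_\lambda[X]$ is skew-symmetric,
$\Div(\psi A_\lambda[X])$ is divergence free for every smooth function $\psi$.

\medskip

\noindent{\em Example 1.} If $X$ oscillates rapidly, then $b_\lambda[X]$ is almost radial. This shows that none of the
interactions behind (A1) and (A2) vanishes identically.

\begin{Lem}\label{lem:fields}
Let $\lambda,\lambda'\in\R$ and $G:=b_\lambda[X]\otimes b_{\lambda'}[X]+b_{\lambda'}[X]\otimes b_\lambda[X]$. Let
$h\ne0$ be harmonic on $\R^d\setminus\{0\}$ and homogeneous of degree $l\notin\{0,1\}$.
\begin{itemize}
\item[$(a)$] There is an $X$ with $\curl\Div G\ne0$.
\item[$(b)$] There is an $X$ with $\int_\s G:\nabla^2h\ne0$.
\item[$(c)$] There is a divergence free $v\in C_c^\infty(\R^d\setminus\{0\})$ with
$\int(v\otimes v):\nabla^2h\,\dd x\ne0$.
\end{itemize}
\end{Lem}

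\begin{proof}
Take $0\ne\eta\in C^\infty(\s)$ supported in a set on which $h$ has a fixed sign. Put
$\xi:=\eta\,|\nabla_\s\theta_1|^2\not\equiv0$ and
\[
X:=n^{-1}\eta\,\sin(n\theta_1)\,\nabla_\s\theta_1,\qquad f:=\Div_\s X.
\]
As $n\to\infty$, uniformly on $\s$, we have $X=O(1/n)$, $\nabla X=O(1)$, and
\[
f=\xi\cos(n\theta_1)+O(1/n),\qquad X\cdot\nabla f=-\xi^2\sin^2(n\theta_1)+O(1/n).
\]

$(a)$ On $\s$,
\[
b_\lambda[X]\cdot\nabla b_{\lambda'}[X]=-\big(\lambda'f^2+(d-1-\lambda)\,X\cdot\nabla f\big)\theta+O(1/n).
\]
Adding the expression with $\lambda$ and $\lambda'$ interchanged, we see that $F:=\Div G$ is given on $\s$ by
\[
F=\xi^2\big((2d-2)\sin^2(n\theta_1)-\lambda-\lambda'\big)\theta+O(1/n).
\]
Thus $F$ is bounded on $\s$ uniformly in $n$, while the Lipschitz constant of $\theta\cdot F$ on $\s$ tends to
infinity. For large $n$ this is incompatible with \eqref{eq:potential}, so $F$ is not curl free.

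$(b)$ On $\s$ we have $G=2f^2\,\theta\otimes\theta+O(1/n)$ and $(\theta\otimes\theta):\nabla^2h=l(l-1)h$. So the
integral tends to $l(l-1)\int_\s\xi^2h\ne0$.

$(c)$ Take $0\ne\psi\in C_c^\infty\big((0,\infty)\big)$ and
$v:=\Div\big(\psi(r)A_0[X]\big)=\psi(r)f\theta+O(1/n)$. The integral tends to
$\frac12l(l-1)\int_0^\infty\psi^2r^{l+d-3}\,\dd r\int_\s\xi^2h\ne0$.
\end{proof}

\medskip

\noindent{\em Example 2.} A spherical harmonic of degree $2l+1$ in the leading coefficient couples the resonant
modes of degrees $l$ and $l+1$, and it leaves the lower couplings unchanged. For $l\ge2$ and $\phi\in C^\infty(\s)$
define the linear map $M_l[\phi]:\HH_l\to\HH_{l+1}$ by
\begin{equation}\label{eq:M}
\int_\s h\,M_l[\phi]q=\int_\s b_0[\nabla_\s\phi]\cdot\big(\nabla^2h\,\nabla q^*\big),\qquad
q\in\HH_l,\quad h\in\HH_{l+1}.
\end{equation}
It depends linearly on $\phi$.

\begin{Lem}\label{lem:M}
\begin{itemize}
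\item[$(a)$] If $\phi\in\HH_n$ with $n>2l+1$, then $M_l[\phi]=0$.
\item[$(b)$] If $0\ne q\in\HH_l$, then $M_l[\phi]q\ne0$ for some $\phi\in\HH_{2l+1}$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\phi\in\HH_n$ with $n\ge2l+1$. On $\s$ we have $\nabla_\s\phi=\nabla\phi-n\phi\theta$ and
$\Delta_\s\phi=-n(n+d-2)\phi$. Hence
\[
b_0[\nabla_\s\phi]=-n(n-1)\phi\,\theta-(d-1)\nabla\phi.
\]
For every polynomial vector field $Y$ of degree $\le n-1$,
\[
\int_\s\nabla\phi\cdot Y=(2n+d-2)\int_\s\phi\;\theta\cdot Y.
\]
Indeed, for $Y$ homogeneous of degree $n-1$ this is the divergence theorem for $\phi Y$ on the unit ball, because
$\phi$ is orthogonal on $\s$ to polynomials of lower degree. For $Y$ of degree $<n-1$ both sides vanish.

On $\s$, the field $\nabla^2h\,\nabla q^*$ coincides with the polynomial field
\[
Y:=\nabla^2h\,\nabla q-l(2l+d-2)\,q\,\nabla h
\]
of degree $\le2l$. We have $x\cdot Y=l\,\nabla h\cdot\nabla q-l(l+1)(2l+d-2)\,qh$, and the first summand has degree
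$<n$. Combining these formulas, we get
\[
\int_\s h\,M_l[\phi]q=\big(n(n-1)+(d-1)(2n+d-2)\big)\,l(l+1)(2l+d-2)\int_\s\phi\,qh.
\]
As $qh$ has degree $2l+1$, this proves $(a)$.

For $(b)$, take any $0\ne h\in\HH_{l+1}$. Every homogeneous polynomial is uniquely the sum of a harmonic one and a
multiple of $|x|^2$ \cite[Chapter IV]{SW}. In particular, $|x|^2$ divides neither $q$ nor $h$. The polynomial
$|x|^2$ is irreducible in $\R[x_1,\dots,x_d]$, hence prime, so it does not divide $qh$. The harmonic part
$\phi\in\HH_{2l+1}$ of $qh$ is therefore not zero, and $\int_\s\phi\,qh=\int_\s\phi^2>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, {\em Remarks on the breakdown of smooth solutions for the 3-D Euler
equations}, Comm. Math. Phys., {\bf 94}(1984), 61--66

\bibitem{BMP} D. Benedetto, C. Marchioro, M. Pulvirenti, {\em On the Euler flow in $\R^2$},
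Arch. Rational Mech. Anal., {\bf 123}(1993), 377--386

\bibitem{BL} J. Bourgain, D. Li, {\em Strong ill-posedness of the incompressible Euler equation in borderline
Sobolev spaces}, Invent. Math., {\bf 201}(2015), 97--157

\bibitem{Cantor} M. Cantor, {\em Perfect fluid flows over $\R^n$ with asymptotic conditions},
J. Funct. Anal., {\bf 18}(1975), 73--84

\bibitem{CoK} D. Cobb, H. Koch, {\em Unbounded Yudovich solutions of the Euler equations}, arXiv:2410.05054

\bibitem{CK} E. Cozzi, J. P. Kelliher, {\em Well-posedness of the 2D Euler equations when velocity grows at
infinity}, arXiv:1709.07422

\bibitem{DS} S. Dobrokhotov, A. Shafarevich, {\em Some integral identities and remarks on the decay at infinity of
the solutions of the Navier--Stokes equations in the entire space}, Russian J. Math. Phys., {\bf 2}(1994), 133--135

\bibitem{EJ} T. M. Elgindi, I.-J. Jeong, {\em Symmetries and critical phenomena in fluids},
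Comm. Pure Appl. Math., {\bf 73}(2020), 257--316

\bibitem{Kelliher} J. P. Kelliher, {\em A characterization at infinity of bounded vorticity, bounded velocity
solutions to the 2D Euler equations}, arXiv:1404.3404

\bibitem{McOwen} R. McOwen, {\em The behavior of the Laplacian on weighted Sobolev spaces},
Comm. Pure Appl. Math., {\bf 32}(1979), 783--795

\bibitem{MT1} R. McOwen, P. Topalov, {\em Groups of asymptotic diffeomorphisms},
Discrete Contin. Dyn. Syst., {\bf 36}(2016), arXiv:1503.04850

\bibitem{MT2} R. McOwen, P. Topalov, {\em Spatial asymptotic expansions in the incompressible Euler equation},
Geom. Funct. Anal., {\bf 27}(2017), 637--675, arXiv:1606.08059

\bibitem{MT3} R. McOwen, P. Topalov, {\em Perfect fluid flows on $\R^d$ with growth/decay conditions at infinity},
Math. Ann., {\bf 383}(2022), arXiv:2102.05622

\bibitem{MT4} R. McOwen, P. Topalov, {\em Spatial asymptotic expansions in the Navier--Stokes equation},
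Int. Math. Res. Not. (2024), arXiv:2210.04836

\bibitem{Melrose} R. Melrose, The Atiyah--Patodi--Singer Index Theorem, A K Peters, 1993

\bibitem{SW} E. M. Stein, G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces,
Princeton University Press, 1971

\bibitem{ST} S. Sultan, P. Topalov, {\em On the asymptotic behavior of solutions of the 2d Euler equation},
J. Differential Equations, {\bf 269}(2020), arXiv:1911.03023

\bibitem{Taylor} M. Taylor, Partial Differential Equations III: Nonlinear Equations, Springer, 1996

\end{thebibliography}
\end{document}
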